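\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A variance argument for amenable semigroups]{A variance argument for
amenable semigroups of nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wi\'{s}nicki's theorem that $WAP(S)$ has a left
invariant mean if and only if the semitopological semigroup $S$ has a fixed
point property for nonexpansive actions on weakly compact convex subsets of
Banach spaces. On a minimal invariant weakly compact convex set, the mean
squared distance with respect to an invariant measure is constant, and the
variance of one linear functional shows that the set is a point. No
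separability, fragmentability or normal structure argument is needed. The
proof also covers $AP(S)$, $WAP(S)\cap LUC(S)$ and $LUC(S)$, and it works in
locally convex spaces.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Day \cite{Da} and Mitchell \cite{Mi}, left amenability of
a semigroup can be recognized from the fixed points of its affine actions on
compact convex sets. Takahashi \cite{Ta1} and Lau \cite{La} developed a
parallel theory for nonexpansive actions, and Lau and Zhang \cite{LaZh1}
carried it over to weakly compact convex sets for separable semigroups. They
asked in \cite[Question 4]{LaZh2} whether separability can be dispensed with.
For Banach spaces this was settled by Wi\'{s}nicki \cite{Wi1}, whose main
result (Theorem \ref{WAP} below) characterizes the existence of a LIM (left
invariant mean) on the space $WAP(S)$ of weakly almost periodic functions.
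The locally convex case was treated later by Wi\'{s}nicki \cite{Wi2} and by
Salame \cite{Sa}.

The proof in \cite{Wi1} uses two minimal invariant weakly compact sets, a
convex one and an arbitrary one inside it. The smaller set is the support of
an invariant measure, and so it is norm-separable by a theorem of
Grothendieck on Radon measures. A Baire category argument due to Hsu \cite
{Hsu} and to Lau and Takahashi \cite[Lemma 5.2]{LaTa} then shows that it is
norm-compact, and DeMarr's lemma \cite{De} on nondiametral points reduces it
to a point. The shortest earlier proof that we know \cite[Lemma 3.2 and
Theorem 3.3]{Wi2} has the same plan, but obtains compactness from the
fragmentability of weakly compact sets and a packing argument of Bartoszek
\cite{Ba}.

The purpose of this note is to show that the second minimal set, its
compactness and DeMarr's lemma can all be left out. If $\mu $ is an invariant
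probability measure on a minimal invariant weakly compact convex set, then
\begin{equation*}
\varphi (x)=\int \Vert x-z\Vert ^{2}\,d\mu (z)
\end{equation*}
is convex and does not increase along orbits, so it is constant. Our
contribution is Lemma \ref{Var}: in any Banach space, $\varphi $ can be
constant only when the set is a singleton. Its proof takes a few lines and
uses just the barycenter of $\mu $ and the Hahn--Banach theorem. We also
prove the converse implication directly, without the criterion of Granirer
and Lau \cite{GrLa} and the reduction to monoids used in \cite{Wi1}.

The other ingredients are classical. The passage from an invariant mean to an
invariant measure is the one in \cite{La, LaTa, Wi1}. Sublevel sets of convex
functions are a standard tool for minimal invariant sets, familiar from the
Goebel--Karlovitz lemma (see \cite{GoKi}). Averaging squared distances goes
back to Cartan's center of mass, and has long been applied to amenable
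semigroups in Hilbert space (compare \cite{Ta2}), where the average has a
unique minimizer. In a general Banach space this uniqueness fails, and Lemma
\ref{Var} takes its place.

\section{Preliminaries}

Throughout, $S$ is a semitopological semigroup: its topology is Hausdorff and
its multiplication is separately continuous. We write $\ell ^{\infty }(S)$
for the bounded complex functions on $S$, and $C(\Omega )$ for the bounded
continuous complex functions on a topological space $\Omega $, both with the
supremum norm. The left translates of $f\in \ell ^{\infty }(S)$ are given by
$l_{s}f(t)=f(st)$, so that $l_{t}l_{s}=l_{st}$. Suppose that $X$ is a closed
subspace of $\ell ^{\infty }(S)$ with $1\in X$ and $l_{s}X\subset X$ for all
$s$. A mean on $X$ is a functional $m\in X^{\ast }$ with $\Vert m\Vert
=m(1)=1$. It is a LIM if $m\circ l_{s}=m$ for all $s\in S$.

A function $f\in C(S)$ belongs to $WAP(S)$ (resp., $AP(S)$) when its orbit
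$\{l_{s}f:s\in S\}$ is relatively weakly (resp., norm) compact in $C(S)$. It
belongs to $LUC(S)$ when $s\mapsto l_{s}f$ is norm-continuous. These three
sets are closed translation invariant subspaces containing the constants (see
\cite{BJM}).

Weakly compact sets are assumed nonempty and carry the weak topology; the
notation $C(K)$, Borel sets and supports all refer to it. An action of $S$ on
a weakly compact subset $K$ of a Banach space is a family of maps
$T_{s}:K\rightarrow K$ with $T_{s}T_{t}=T_{st}$, and we put $s\cdot x=T_{s}x$.
It is nonexpansive if every $T_{s}$ is $1$-Lipschitz for the norm. It is
weakly separately (resp., jointly) continuous if $(s,x)\mapsto s\cdot x$ is
separately (resp., jointly) continuous. It is weakly equicontinuous if
$\{T_{s}:s\in S\}$ is equicontinuous for the weak topology, and weakly
quasi-equicontinuous if every map in the closure $\bar{S}^{p}$ of
$\{T_{s}:s\in S\}$ in the compact product space $K^{K}$ is weakly continuous.

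We need a few textbook facts about a Radon probability measure $\mu $ on $K$.
Its support has full measure, and a nonnegative continuous function with
integral zero vanishes on the support. The image of $\mu $ under a continuous
self-map of $K$ is again a Radon measure. If $K$ is convex, then $\mu $ has a
barycenter, that is, a point $b\in K$ with
\begin{equation*}
\int u(z-b)\,d\mu (z)=0
\end{equation*}
for every continuous real-linear functional $u$ with real values (see \cite[
Proposition 1.1]{Ph}). By Mazur's theorem, norm-closed convex sets are weakly
closed. In particular, $z\mapsto \Vert x-z\Vert ^{2}$ is weakly lower
semicontinuous, and hence it is a bounded Borel function on $K$.

Finally, we recall the compactness criterion of Grothendieck \cite{Gr} on
which the theory of weakly almost periodic functions rests. It serves only to
pass between such functions and actions, and plays no part in Lemma \ref{Var}
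or Theorem \ref{Main}.

\begin{theorem}
\label{Gro}Let $\Omega $ be a compact Hausdorff space. A norm-bounded subset
of $C(\Omega )$ which is compact in the topology of pointwise convergence is
weakly compact. Consequently, the two topologies agree on it.
\end{theorem}

\section{Fixed point theorems}

We shall prove the following four results, which correspond to Theorems
3.1--3.4 of \cite{Wi1}. In each of them, $K$ stands for an arbitrary weakly
compact convex subset of a Banach space.

\begin{theorem}
\label{WAP}There is a LIM on $WAP(S)$ if and only if $S$ satisfies:

\begin{enumerate}
\item[$(F)$:] Every nonexpansive, weakly separately continuous and weakly
quasi-equicontinuous action of $S$ on $K$ has a common fixed point.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{AP}There is a LIM on $AP(S)$ if and only if $S$ satisfies:

\begin{enumerate}
\item[$(E)$:] Every nonexpansive, weakly separately continuous and weakly
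equicontinuous action of $S$ on $K$ has a common fixed point.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{WAPLUC}There is a LIM on $WAP(S)\cap LUC(S)$ if and only if $S$
satisfies:

\begin{enumerate}
\item[$(F^{\ast })$:] Every nonexpansive, weakly jointly continuous and
weakly quasi-equicontinuous action of $S$ on $K$ has a common fixed point.
\end{enumerate}
\end{theorem}

The sufficiency of $(F^{\ast })$ was left open in \cite{Wi1}. For the version
in which $(F^{\ast })$ is assumed in all locally convex spaces, see \cite[
Theorem 3.7]{Wi2}.

\begin{theorem}
\label{LUC}If there is a LIM on $LUC(S)$, then $S$ satisfies:

\begin{enumerate}
\item[$(G^{\ast })$:] Every nonexpansive and weakly jointly continuous action
of $S$ on $K$ has a common fixed point.
\end{enumerate}
\end{theorem}

All the geometry that we need is in the next lemma.

\begin{lemma}
\label{Var}Let $\mu $ be a Radon probability measure on a weakly compact
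convex subset $K$ of a Banach space. If the function
\begin{equation}
\varphi (x)=\int_{K}\Vert x-z\Vert ^{2}\,d\mu (z)  \label{phi}
\end{equation}
is constant on $K$, then $K$ is a singleton.
\end{lemma}

\begin{proof}
Let $c$ be the value of $\varphi $ and let $b\in K$ be the barycenter of $\mu
$. Since $\varphi (b)=c$ and $\supp\mu $ has full measure, some $y\in \supp
\mu $ satisfies $\Vert b-y\Vert ^{2}\geq c$. By the Hahn--Banach theorem,
there is a real-valued real-linear functional $u$ with $\Vert u\Vert \leq 1$
and $u(b-y)=\Vert b-y\Vert $. Write $u(z-y)=u(b-y)+u(z-b)$. The last term has
integral zero, so
\begin{align*}
c=\varphi (y)\geq \int u(z-y)^{2}\,d\mu (z)& =\Vert b-y\Vert ^{2}+\int
u(z-b)^{2}\,d\mu (z) \\
& \geq c+\int u(z-b)^{2}\,d\mu (z).
\end{align*}
Thus the weakly continuous function $z\mapsto u(z-b)$ vanishes on $\supp\mu $.
Taking $z=y$ gives $\Vert b-y\Vert =0$, and therefore $c=0$. By (\ref{phi}),
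every point of $K$ then has measure $1$, so $K$ has only one point.
\end{proof}

The lemma leads at once to the general fixed point theorem \cite[Theorem 3.6]
{Wi1}.\footnote{Convexity of $K$ is tacit in the statement given there. It is
used in the proof and is necessary, as the interchange of two points shows.}
For $f\in C(K)$ and $y\in K$, put $f_{y}(s)=f(s\cdot y)$. Note that
\begin{equation}
(f\circ T_{s})_{y}=l_{s}(f_{y}),\qquad s\in S,  \label{shift}
\end{equation}
as both sides take the value $f(st\cdot y)$ at $t\in S$.

\begin{theorem}
\label{Main}Let $X$ be a closed subspace of $\ell ^{\infty }(S)$ which
contains the constants, is invariant under left translations and has a LIM.
Consider a nonexpansive, weakly separately continuous action of $S$ on a
weakly compact convex subset $K$ of a Banach space. If $f_{y}\in X$ for all
$f\in C(K)$ and $y\in K$, then the action has a common fixed point.
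\end{theorem}

\begin{proof}
By the Tietze extension theorem, the hypotheses pass to every invariant
weakly compact convex subset of $K$. By Zorn's lemma we may therefore assume
that $K$ has no proper subset of this kind.

Let $m$ be a LIM on $X$ and fix $y\in K$. The functional $f\mapsto m(f_{y})$
on $C(K)$ has norm $1$ and takes the value $1$ at $1$, so it is represented
by a unique Radon probability measure $\mu $. By (\ref{shift}), the image of
$\mu $ under $T_{s}$ represents the same functional, and hence equals $\mu $.
Consequently, the function (\ref{phi}) satisfies
\begin{equation*}
\varphi (s\cdot x)=\int \Vert s\cdot x-s\cdot z\Vert ^{2}\,d\mu (z)\leq
\varphi (x),\qquad s\in S,\ x\in K.
\end{equation*}
Moreover, $\varphi $ is convex, and it is Lipschitz on $K$ with constant
$2\diam K$. So for each $a\in K$ the set $\{x\in K:\varphi (x)\leq \varphi
(a)\}$ is nonempty, invariant, convex and norm-closed. It is then weakly
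compact, and by minimality it is all of $K$. Hence $\varphi $ is constant. By
Lemma \ref{Var}, $K$ consists of one point, which is fixed by $S$.
\end{proof}

It remains to match each function space with its class of actions. That
$f_{y}$ lies in the appropriate space is known (see \cite[Lemma 3.2]{LaZh1},
\cite[Lemma 3.1]{La} and \cite[Lemma 5.1]{LaTa}), and we include the short
verifications. For the converse implications we use the classical action of
$S$ on the set of means, as in \cite{La, LaZh1}, and place it in a Banach
space by restricting the means to a weakly compact set.

\begin{proof}[Proof of Theorem \protect\ref{WAP}]
Suppose that $WAP(S)$ has a LIM, and take an action as in $(F)$. Let $f\in
C(K)$ and $y\in K$. The set $\{f\circ T:T\in \bar{S}^{p}\}$ is a bounded
subset of $C(K)$, and it is pointwise compact as a continuous image of $\bar{S
}^{p}$. By Theorem \ref{Gro} it is weakly compact. So is its image under the
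bounded linear operator $C(K)\ni g\mapsto g_{y}\in C(S)$, and by (\ref{shift})
this image contains all left translates of $f_{y}$. Thus $f_{y}\in WAP(S)$,
and Theorem \ref{Main} gives a common fixed point.

Conversely, assume $(F)$. Put $X=WAP(S)$ and let $M$ be the set of means on
$X$; it is nonempty, convex and weak$^{\ast }$ compact. It suffices to show
that for every nonempty finite set $H\subset X$ the weak$^{\ast }$ closed set
\begin{equation*}
M_{H}=\{m\in M:m(l_{s}f)=m(f)\text{ for all }s\in S,\ f\in H\}
\end{equation*}
is nonempty. Indeed, these sets then have the finite intersection property,
and any element of their intersection is a LIM.

Let $A\subset X$ be the weak closure of $H\cup \{l_{s}f:s\in S,\ f\in H\}$.
It is weakly compact and $l_{s}A\subset A$ for all $s$. The set
\begin{equation*}
K=\{m|_{A}:m\in M\}\subset C(A)
\end{equation*}
is convex, bounded and pointwise compact. By Theorem \ref{Gro}, it is weakly
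compact, and its weak topology is that of pointwise convergence on $A$. Since
$m\circ l_{s}\in M$ for $m\in M$, and $l_{t}l_{s}=l_{st}$, the formula
\begin{equation*}
(s\cdot h)(g)=h(l_{s}g),\qquad h\in K,\ g\in A,
\end{equation*}
defines an action of $S$ on $K$ by affine nonexpansive maps.

We check the continuity conditions, the first one by the convexity argument
of \cite[Theorem 3.4]{LaZh1}. Every $T\in \bar{S}^{p}$ is affine, and it is
nonexpansive because the norm is weakly lower semicontinuous. The preimage
under $T$ of a closed real half-space is therefore convex and norm-closed,
hence weakly closed. So every $T\in \bar{S}^{p}$, and in particular every
$T_{s}$, is weakly continuous. Next, for $g\in A$ the map $s\mapsto l_{s}g\in
A$ is continuous for pointwise convergence on $S$. This Hausdorff topology is
coarser than the weak one, so the two agree on the weakly compact set $A$.
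Hence $s\mapsto h(l_{s}g)$ is continuous for all $h\in K$ and $g\in A$, which
means that $s\mapsto s\cdot h$ is weakly continuous.

Now $(F)$ provides a common fixed point $m|_{A}\in K$, and $m\in M_{H}$
because $H\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{AP}]
For an action as in $(E)$ and $f\in C(K)$, the set $\{f\circ T_{s}:s\in S\}$
is relatively norm-compact by the Arzel\`{a}--Ascoli theorem. By (\ref{shift}),
$f_{y}\in AP(S)$ for every $y\in K$. So if $AP(S)$ has a LIM, Theorem \ref
{Main} applies.

For the converse, repeat the preceding construction with $X=AP(S)$. Now $A$
is norm-compact and $K$ consists of $1$-Lipschitz functions on $A$, so $K$ is
norm-compact as well. The weak and norm topologies then agree on $K$, and the
nonexpansive action is weakly equicontinuous. Thus $(E)$ gives $M_{H}\neq
\emptyset $.
\end{proof}

\begin{proof}[Proof of Theorems \protect\ref{WAPLUC} and \protect\ref{LUC}]
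If an action is weakly jointly continuous, then compactness of $K$ makes
$s\mapsto f\circ T_{s}$ norm-continuous for each $f\in C(K)$. By (\ref{shift}),
$f_{y}\in LUC(S)$ for every $y\in K$. If the action is also weakly
quasi-equicontinuous, we have seen that $f_{y}\in WAP(S)$. So Theorem \ref
{Main} yields $(G^{\ast })$ and $(F^{\ast })$ from the respective invariant
means.

Finally, assume $(F^{\ast })$ and repeat the construction with $X=WAP(S)\cap
LUC(S)$. For $g\in A$, $h,h^{\prime }\in K$ and $s,s^{\prime }\in S$ we have
\begin{equation*}
|(s^{\prime }\cdot h^{\prime })(g)-(s\cdot h)(g)|\leq \Vert l_{s^{\prime
}}g-l_{s}g\Vert +|h^{\prime }(l_{s}g)-h(l_{s}g)|.
\end{equation*}
As $A\subset LUC(S)$, the action is weakly jointly continuous, and $(F^{\ast
})$ gives $M_{H}\neq \emptyset $.
\end{proof}

The same proof gives the locally convex versions of these theorems found in
\cite{Wi2}. Let $K$ be a weakly compact convex subset of a Hausdorff locally
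convex space whose topology is defined by a family $Q$ of seminorms, and let
the action be nonexpansive for each $p\in Q$. Every such $p$ is bounded on $K$.
With $p$ in place of the norm, the proof of Theorem \ref{Main} shows that
$\int p(x-z)^{2}\,d\mu (z)$ is constant on a minimal $K$. In the proof of Lemma
\ref{Var}, choose $u$ with $|u|\leq p$ and $u(b-y)=p(b-y)$. It follows as
before that the constant is $0$, and so $p(x-x^{\prime })=0$ for all
$x,x^{\prime }\in K$ by the triangle inequality. As $p\in Q$ is arbitrary, $K$
is a singleton. The remaining arguments need no change.

We close with two examples which delimit Lemma \ref{Var}. The square cannot
be dropped: for $K=[0,1]$ and $\mu =\frac{1}{2}(\delta _{0}+\delta _{1})$,
the mean distance $\int |x-z|\,d\mu (z)$ is constant. Nor can weak
compactness be replaced by weak$^{\ast }$ compactness, since the norming
functional $u$ need not be weak$^{\ast }$ continuous. Indeed, let $K\subset
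C[0,1]^{\ast }$ be the set of probability measures and let $\mu $ be the
image of Lebesgue measure under $t\mapsto \delta _{t}$. For each $x\in K$ we
have $\Vert x-\delta _{t}\Vert =2$ for all but countably many $t$, so
$\varphi \equiv 4$. The argument therefore does not settle Lau's problem on
weak$^{\ast }$ compact convex sets, for which we refer to \cite{Bo, Wi2}.

\end{document}
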